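\documentclass[english,nolineno]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\hideLIPIcs

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\csmp}{\textup{\textsc{CSMP}}\xspace}
\newcommand{\pcsmp}{\textup{\textsc{Planar-CSMP-1}}\xspace}
\newcommand{\At}{\mathtt{At}}

\title{A Parking Approach for Coordinated Motion Planning with Sliding Robots}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Parking Approach for Coordinated Motion Planning with Sliding Robots}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[300]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{sliding robots, fixed-parameter tractability, exchange arguments, planar graphs}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Coordinated Sliding-Motion Planning} (CSMP) concerns $k$ robots on the vertices of a graph, some of which have destinations. A move slides one robot along a path that avoids all the others, and the question is whether $\ell$ moves suffice to put the robots on their destinations. Eiben, Ganian, Kanj and Ramanujan (SoCG 2025) used topological minor testing to prove that CSMP is fixed-parameter tractable parameterized by $k$.

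We give a short proof of this theorem that relies on no outside result. Two exchange arguments show that some optimal schedule parks its robots only on a small set of vertices, which can be computed in polynomial time. Breadth-first search then solves the problem in time $2^{\bigoh(k^3\log k)}\cdot n^{\bigoh(1)}$ on any $n$-vertex graph. We also give a short derivation, from first-order model checking, of the same authors' second algorithmic result, which concerns planar graphs and the parameter $\ell$.
\end{abstract}

\section{Introduction}

Consider $k$ robots standing on distinct vertices of an undirected graph $G$, of which $p\le k$ must be brought to prescribed destinations. The robots move one at a time. In a single move, a robot may slide along a path of any length, provided that no other robot stands on it. The \textsc{Coordinated Sliding-Motion Planning} problem (\csmp) asks whether the task can be completed with at most $\ell$ moves. The number of moves is called the \emph{makespan}.

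The main theorem of Eiben, Ganian, Kanj and Ramanujan~\cite{EGKR} states that \csmp is fixed-parameter tractable (FPT) parameterized by $k$, with no restriction on $G$, $p$ or $\ell$. They also show that \pcsmp, the case where $G$ is planar and $p=1$, is FPT parameterized by $\ell$.

\subparagraph{Contributions and Techniques.}
Our principal contribution is an elementary proof of the main theorem (Theorem~\ref{thm:main}). An independent section treats the planar result (Theorem~\ref{thm:planar}).

\smallskip
\noindent\textbf{\csmp.}
The proof in~\cite{EGKR}, which is the only earlier one we know of, first bounds the optimal makespan by $2^{\bigoh(k^4)}$. To do so, it shortens paths of degree-two vertices and distinguishes two cases. Graphs of small treedepth are pruned and handed to a pebble-motion theorem~\cite{YuRus}, and the other graphs are handled with the havens of~\cite{DEGKR}. The paths of an optimal schedule are then uncrossed until their union is a subdivision of a small rooted graph. Finally, this graph is guessed and found with the topological minor algorithm of Grohe, Kawarabayashi, Marx and Wollan~\cite{GKMW}. The dependence on $k$ is not explicit.

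We look only at the vertices where robots \emph{stop}, since once these are known each move is a connectivity test. We partition the vertices other than starts and destinations into few parts of two kinds. In a \emph{garage}, each robot has a private spot on which it obstructs nobody. A \emph{corridor} is an induced path with few neighbors, and there the stops can be pushed towards one end until few possibilities remain. The makespan bound that this requires follows from the pigeonhole principle. None of the tools in the previous paragraph is used, and the running time is explicit.

\smallskip
\noindent\textbf{\pcsmp.}
Here the proof in~\cite{EGKR} analyzes large robot-free components in order to find an irrelevant edge, and ends with Courcelle's theorem. We describe a schedule in first-order logic with the help of a spanning tree, and end with the model-checking theorem of Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}. Thus one logical meta-theorem replaces another, and the irrelevant-edge analysis disappears. The argument does not need $p=1$.

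\subparagraph{Related Work.}
Sliding moves on graphs were studied by C\u{a}linescu, Dumitrescu and Pach~\cite{CDP}, who showed that $k$ moves suffice for interchangeable robots. We reprove a weak form of this inside Lemma~\ref{lem:makespan}. Further parameterized results for such moves appear in~\cite{CMMN} and, when each robot moves only once, in~\cite{BEMN}. For the objective of total distance traveled, see~\cite{DEGKR,DEGK}.

Several ideas in our main proof have precedents. Reserving one of many components with equal neighborhoods for each robot is the pruning step of~\cite{EGKR}, and garages generalize it. Parking places that never block traffic are familiar in robotics~\cite{Cap,GuoYu}. The alternative between a tree with many leaves and a graph made of few paths is classical; see~\cite{KW}. Our treatment of corridors resembles the leftmost embedding of a subsequence in a word, and the count in Remark~\ref{rem:time} resembles the inductions on alphabet size used in that setting~\cite{KKS}.

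The closest work to our planar argument is that of M\"ahlmann et al.~\cite{Logic} on model checking and reconfiguration in minor-free classes. They show that such classes keep bounded twin-width when the order of a spanning forest is added. Section~\ref{sec:planar} is a direct planar instance of this approach, and we claim no priority for the approach or for the extension to $p>1$. Its ingredients are an observation on depth-first search trees used by Kosinas~\cite{Kosinas}, Mullin's encoding of tree-rooted maps~\cite{Mullin}, and interval merging in the manner of Guillemot and Marx~\cite{GM}.

\section{Terminology and Problem Definition}

\subparagraph*{Graphs.}
The input graph is $G=(V,E)$, and $n=|V|$. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. We call $X$ \emph{connected} if it is non-empty and $G[X]$ is connected. A path or a component is identified with its vertex set when convenient. We put $[k]=\{1,\dots,k\}$.

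\subparagraph*{Parameterized Complexity.}
A problem is FPT parameterized by $\kappa$ if it can be solved in time $f(\kappa)$ times a polynomial in the input size, for some computable function $f$.

\subparagraph*{Problem Formalization.}
An instance of \csmp consists of $G$, an integer $\ell\ge0$, robots $R_1,\dots,R_k$ with distinct starting vertices $s_1,\dots,s_k$, and distinct destinations $t_1,\dots,t_p$ for the first $p\le k$ robots. We assume $k\ge1$. Let $S=\{s_1,\dots,s_k\}$, and let $T=S\cup\{t_1,\dots,t_p\}$ be the set of \emph{terminals}, so that $|T|\le2k$.

A \emph{configuration} is an injection $c\colon[k]\to V$, which places $R_i$ on $c(i)$. A \emph{move} takes one robot along a path that contains no other robot. We allow walks in place of paths, and we allow idle moves. This does not change the problem, since walks can be shortened to paths and idle moves can be dropped.

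A \emph{schedule} of \emph{makespan} $q$ is a sequence $c_0,\dots,c_q$ of configurations, each obtained from the previous one by a move, with $c_0(i)=s_i$ for $i\in[k]$ and $c_q(i)=t_i$ for $i\in[p]$. It is \emph{optimal} if $q$ is minimum. The question is whether some schedule has makespan at most $\ell$.

A \emph{stop} of a schedule is a vertex that is occupied in at least one of its configurations. A schedule of makespan $q$ has at most $q$ stops outside $T$.

\section{FPT Algorithm for \csmp Parameterized by the Number of Robots}
\label{sec:robots}

The proof has three steps. (i) We bound the optimal makespan, and with it the number of stops. (ii) We show that the stops in a garage or a corridor can be relocated to a few vertices that are known in advance. (iii) We partition $V\setminus T$ into few garages and corridors, and search the configurations that remain.

\subsection{Bounding the Makespan by Counting}

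\begin{lemma}\label{lem:makespan}
An optimal schedule has makespan less than $L:=(2k^2+1)\cdot k!$.
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_q$ be optimal. Call a configuration \emph{basic} if its set of occupied vertices is $S$. There are $k!$ basic configurations.

We claim that every $c_j$ is within $k^2$ moves of a basic configuration. Each component of $G$ always holds as many robots as starting vertices. So if the current configuration is not basic, there is a path from an occupied vertex $u\notin S$ to an unoccupied vertex $v\in S$. Let $u=u_1,\dots,u_r$ be the occupied vertices of this path in order, and let $u_{r+1}=v$. For $h=r,\dots,1$, slide the robot on $u_h$ to $u_{h+1}$. These $r\le k$ moves replace $u$ by $v$ in the occupied set. After at most $k$ repetitions the occupied set is $S$.

If $q\ge L$, consider the $k!+1$ configurations $c_{h(2k^2+1)}$ with $0\le h\le k!$. Two of them are within $k^2$ moves of the same basic configuration. Moves are reversible, so these two are within $2k^2$ moves of each other. This shortens the schedule, a contradiction.
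\end{proof}

\subsection{Relocating Stops in Garages and Corridors}

\begin{definition}
A \emph{garage} is a set $D\subseteq V\setminus T$ given with vertices $g_1,\dots,g_k$, its \emph{spots}, and connected sets $K_1,\dots,K_k\subseteq D$, such that for every $i\in[k]$:
\begin{itemize}
\item $K_i$ contains $g_i$ and no $g_j$ with $j\ne i$, and
\item $N(D)\subseteq N(K_i)$.
\end{itemize}
A \emph{corridor} is an induced path $Q$ of $G$ that contains no terminal and satisfies $|N(Q)|\le3k$.
\end{definition}

The sets $K_i$ may overlap. In the next two lemmas, \emph{confining} a schedule to $W_X$ on $X$ means replacing it by a schedule with the same makespan and the same stops outside $X$, all of whose stops in $X$ belong to $W_X$.

\begin{lemma}\label{lem:garage}
On a garage $D$, every schedule can be confined to the set $W_D$ of its $k$ spots.
\end{lemma}

\begin{proof}
In every configuration, put each robot $R_i$ that stands in $D$ on $g_i$ instead. The robots remain on distinct vertices, and robots on terminals are unaffected.

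Suppose that $R_i$ originally moved along a path $P$. Consider a maximal subpath of $P$ inside $D$. The vertices just before and just after it on $P$, where they exist, belong to $N(D)\subseteq N(K_i)$. We can therefore replace the subpath by a path in $K_i$, chosen to begin at $g_i$ if the subpath begins $P$, and to end at $g_i$ if the subpath ends $P$. Do this for every such subpath. The resulting walk joins the new positions of $R_i$. It meets no other robot outside $D$, because $P$ did not. It meets none inside $D$, because $K_i$ avoids their spots.
\end{proof}

\begin{lemma}\label{lem:corridor}
Given a corridor $Q$, one can compute in polynomial time a set $W_Q\subseteq Q$ of size at most $(3k+3)^L$ such that every schedule of makespan at most $L$ can be confined to $W_Q$ on $Q$.
\end{lemma}

\begin{proof}
Write $Q=v_1\dots v_m$. For $0\le i<j\le m$, call $j$ a \emph{successor} of $i$ if $j\le i+2$, or if some vertex of $N(Q)$ is adjacent to $v_{j-1}$ but to none of $v_{i+1},\dots,v_{j-2}$. Each $i$ has at most $2+|N(Q)|\le3k+2$ successors. Let $W_Q$ consist of all $v_j$ such that $j$ can be reached from $0$ in at most $L$ successor steps. This set has the stated size and is found by breadth-first search.

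Given a schedule, let $i_1<\dots<i_r$ be the indices of its stops on $Q$, so $r\le L$, and put $i_0=0$. If each $i_h$ with $h\ge1$ is a successor of $i_{h-1}$, we are done. Otherwise, take consecutive indices $i<j$ of this list such that $j$ is not a successor of $i$. Let $u=v_{j-1}$ and $K=\{v_{i+1},\dots,v_{j-2}\}$. Then $K\cup\{u\}$ contains no stop. Since $j$ is not a successor of $i$ and $Q$ is induced, $K$ is non-empty and connected, and
\begin{equation}\label{eq:bypass}
\text{every neighbor of $u$ other than $v_j$ lies in $K\cup N(K)$.}
\end{equation}

Replace $v_j$ by $u$ in every configuration. The robots remain on distinct vertices, and robots on terminals are unaffected. A move that originally used a path $P$ is repaired as follows.
\begin{itemize}
\item Suppose that no stationary robot stood on $v_j$. Then the stationary robots are where they were, and none is on $u$. If $P$ begins or ends at $v_j$, we extend it there by the edge $uv_j$.
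\item Suppose that a stationary robot stood on $v_j$, and hence now stands on $u$. Then $P$ avoids $v_j$, and the ends of $P$ differ from $u$ because they were stops. If $P$ passes through $u$, then by~\eqref{eq:bypass} it can bypass $u$ through the unoccupied connected set $K$.
\end{itemize}
We obtain a schedule with the same makespan, the same stops outside $Q$, and a smaller sum $i_1+\dots+i_r$. Repeating this step proves the lemma.
\end{proof}

\subsection{Partitioning the Graph and Searching the Configurations}

\begin{lemma}\label{lem:partition}
In polynomial time, $V\setminus T$ can be partitioned into at most $3k^24^k$ garages and corridors.
\end{lemma}

\begin{proof}
Group the components of $G-T$ by their neighborhoods. These are subsets of $T$, so there are at most $4^k$ groups. If a group has at least $k$ components, then its union is a garage: let $K_1,\dots,K_k$ be distinct components of the group, and pick any $g_i\in K_i$. Fewer than $k4^k$ components remain. It suffices to show that each such component $C$ is a garage or splits into at most $3k$ corridors.

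Take a breadth-first search tree of $G[C]$. By keeping, for every vertex that has children, only the edge to one child, we partition $C$ into descending paths, one for each leaf. These are shortest paths of $G[C]$, and hence induced. If there are at most $3k$ of them and each has at most $3k$ neighbors in $G$, they are the desired corridors. Otherwise we have a connected set $K\subseteq C$ with $|N(K)|>3k$, namely the set of non-leaves of the tree or one of the paths.

For each $x\in N(C)$, choose a shortest path from $K$ to $x$ in $G[C\cup\{x\}]$. There are at most $2k$ chosen paths, and each contains exactly one vertex of $N(K)$. Hence some $k$ vertices $g_1,\dots,g_k\in N(K)$ lie on none of them. These vertices belong to $C$, because every vertex of $N(C)$ lies on a chosen path. Let $K'$ consist of $K$ and the internal vertices of the chosen paths. Then $K'$ is connected, contains no $g_i$, and satisfies $N(C)\subseteq N(K')$. So the sets $K_i=K'\cup\{g_i\}$ make $C$ a garage.
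\end{proof}

\begin{theorem}\label{thm:main}
On arbitrary graphs, \csmp is FPT parameterized by $k$.
\end{theorem}

\begin{proof}
Compute the partition of Lemma~\ref{lem:partition}. Let $W$ be the union of $T$ and the sets $W_X$ over all parts $X$. Then $|W|\le2k+3k^24^k(3k+3)^L$, which depends only on $k$.

If a schedule exists, take an optimal one. Its makespan is less than $L$ by Lemma~\ref{lem:makespan}. Apply Lemma~\ref{lem:garage} or Lemma~\ref{lem:corridor} to each part in turn. No application changes the stops outside its own part, so we end with an optimal schedule whose stops all lie in $W$.

Now form the graph whose nodes are the at most $|W|^k$ configurations with image in $W$, two being adjacent if they differ by one move \emph{in $G$}. Each adjacency is decided by a connectivity test in $G$ with the vertices of the stationary robots deleted. Breadth-first search from the initial configuration finds an optimal schedule or shows that no schedule exists, in time $|W|^{\bigoh(k)}\cdot n^{\bigoh(1)}$. We accept if it finds one of makespan at most $\ell$.
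\end{proof}

This completes the proof of the main theorem. A more careful count shows that the same algorithm is much faster than the bound above suggests.

\begin{remark}\label{rem:time}
The algorithm runs in time $2^{\bigoh(k^3\log k)}\cdot n^{\bigoh(1)}$. To see this, mark the vertices of a corridor $Q$ in rounds. A \emph{gap} is a maximal unmarked subpath. In every gap, a round marks the first vertex and, for each $x\in N(Q)$, the first neighbor of $x$ if there is one. If $i=0$ or $v_i$ is marked, then two rounds later $v_j$ is marked for every successor $j$ of $i$. So $2L$ rounds mark all of $W_Q$.

A round makes at most $3k+1$ marks in a gap. It leaves at most one new gap after the last of these marks, and at most $3k$ \emph{early} gaps before it. Each early gap has lost a neighbor in $N(Q)$, namely a vertex $x$ that caused the last mark. Hence the history of a gap contains at most $3k$ early gaps. Each of them is specified by one of $2L$ rounds and one of $3k$ choices, and together they determine the history. Thus there are at most $(6kL+1)^{3k}$ gaps at any time, and
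\[
|W_Q|\le 2L(3k+1)(6kL+1)^{3k}=2^{\bigoh(k^2\log k)}.
\]
It follows that $|W|^{\bigoh(k)}=2^{\bigoh(k^3\log k)}$.
\end{remark}

\section{An FPT Algorithm for Planar Graphs Parameterized by the Makespan}
\label{sec:planar}

In this section the number of robots is unrestricted. We first show that, for a suitable spanning tree, each move can be assembled from few tree paths and edges. We then show that first-order statements about tree paths can be decided efficiently on planar graphs. We may assume that $G$ is connected: otherwise, we try the budgets $0,\dots,\ell$ on each component containing a robot and add up the optima.

We need one outside result. A \emph{binary structure} is a finite set with finitely many binary relations; a unary relation is stored as a set of loops. Disjoint subsets $X,X'$ are \emph{homogeneous} if every relation contains all or none of $X\times X'$, and all or none of $X'\times X$. A \emph{$d$-sequence} starts with the partition into singletons and merges two parts at a time until one part remains, so that at all times each part fails to be homogeneous with at most $d$ others.

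\begin{proposition}[Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}]\label{prop:fo}
Given a binary structure $B$, a $d$-sequence of $B$ and a first-order sentence $\varphi$, deciding whether $B\models\varphi$ is FPT parameterized by $d+|\varphi|$.
\end{proposition}

\subsection{Describing Moves by Tree Paths}

Let $Y_0$ be a depth-first search forest of $G-S$, and extend it to a spanning tree $Y$ of $G$. We write $Y[a,b]$ for the path between $a$ and $b$ in $Y$.

\begin{lemma}\label{lem:dfs}
Let $U\subseteq V$ differ from $V\setminus S$ in at most $d$ vertices. Then $G[U]$ contains an $x$-$y$ path if and only if, for some $r\le2d+1$, there are vertices $x=a_1,b_1,\dots,a_r,b_r=y$ with $Y[a_h,b_h]\subseteq U$ for all $h\le r$ and $b_ha_{h+1}\in E$ for all $h<r$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For the converse, partition $U$ into \emph{pieces}: the single vertices of $U\cap S$ and the components of $Y_0[U\setminus S]$. Each piece is connected in $Y$. Call a piece \emph{special} if it is a vertex of $U\cap S$, or if it contains the $Y_0$-parent of a vertex of $V\setminus(S\cup U)$. At most $d$ pieces are special.

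Any other piece contains all $Y_0$-descendants of its vertices. Every edge of $G-S$ joins a vertex to one of its $Y_0$-descendants, so no edge joins two distinct non-special pieces. Contract each piece in $G[U]$, and take a path from the piece of $x$ to the piece of $y$. It visits at most $2d+1$ pieces. Let $a_h$ and $b_h$ be vertices at which it enters and leaves its $h$-th piece, with $a_1=x$ and $b_r=y$.
\end{proof}

\subsection{Deciding Sentences about Tree Paths}

A \emph{tree sentence} is a first-order sentence whose variables range over $V$ and whose atoms are equality, adjacency in $G$, membership in given subsets of $V$, and the relation $z\in Y[a,b]$.

\begin{lemma}\label{lem:tour}
If $G$ is planar, deciding a tree sentence is FPT parameterized by its length.
\end{lemma}

\begin{proof}
Embed $G$ in the sphere and root $Y$. Starting at the root, go once around the boundary of a thin disk containing $Y$. This tour meets every edge twice: it passes each tree edge on both sides, and it crosses each other edge near both ends. List these meetings in order as \emph{positions}, and pair the two positions of each edge. Add a first and a last position, which form one more tree pair. No two tree pairs interleave, as the tour explores each subtree without interruption. No two non-tree pairs interleave, as their edges run disjointly through the complementary disk.

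Identify each vertex with the earlier position in the pair of its parent edge, using the added pair for the root. Let $B$ be the structure on the positions that carries their order, the pairing, the set of tree positions, and the given subsets of $V$. The following facts translate a tree sentence into a first-order sentence about $B$.
\begin{itemize}
\item A vertex $u$ is an ancestor of $v$ (possibly $u=v$) exactly when $v$ lies in the closed interval spanned by the pair of $u$. This also defines the parent relation, and so the edges of $Y$.
\item We have $z\in Y[a,b]$ exactly when $z$ is an ancestor of $a$ or of $b$, and every common ancestor of $a$ and $b$ is an ancestor of $z$.
\item A non-tree position is a crossing near $v$ exactly when the pair of $v$ is the innermost tree pair around it. This defines the remaining edges of $G$.
\end{itemize}

By Proposition~\ref{prop:fo}, it remains to compute a $17$-sequence of $B$. Its parts will be intervals of positions. Let $H$ be the simple graph on the current intervals in which two intervals are adjacent if some pair has a position in each. Non-adjacent intervals are homogeneous, so it suffices to keep all degrees in $H$ at most $17$. Initially they equal $1$.

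The graph $H$ is always planar: place the positions on a line, draw tree pairs above it and non-tree pairs below it, and shrink each interval to a point. So if there are $r\ge2$ intervals, their degrees sum to less than $6r$. Form $\lfloor r/2\rfloor\ge r/3$ disjoint couples of consecutive intervals. Some couple has degree sum at most $17$, and we merge it. The new interval has degree at most $17$, and no other degree increases.
\end{proof}

\begin{theorem}\label{thm:planar}
On planar graphs, \csmp is FPT parameterized by $\ell$. In particular, so is \pcsmp.
\end{theorem}

\begin{proof}
Call $R_i$ \emph{displaced} if $i\le p$ and $s_i\ne t_i$. We reject if more than $\ell$ robots are displaced. We use the following subsets of $V$: the set $S$, the set $S^{=}=\{s_i\mid i\le p,\ s_i=t_i\}$, and the singletons $\{s_i\}$ and $\{t_i\}$ of each displaced robot.

Since idle moves are allowed, we may ask for exactly $\ell$ moves. Let the $j$-th move go from $x_j$ to $y_j$. The formula $\At_j(s,z)$ below says that the robot which started on $s$ stands on $z$ after $j$ moves:
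\begin{align*}
\At_0(s,z)&:= s\in S\wedge z=s,\\
\At_j(s,z)&:=\bigl(\At_{j-1}(s,x_j)\wedge z=y_j\bigr)\vee\bigl(\At_{j-1}(s,z)\wedge z\ne x_j\bigr).
\end{align*}
Let $U_j$ be the set of all $z$ satisfying $z=x_j\vee\neg\exists s\,\At_{j-1}(s,z)$. Our sentence states that there are $x_1,y_1,\dots,x_\ell,y_\ell$ such that:
\begin{enumerate}
\item for each $j\in[\ell]$, we have $\exists s\,\At_{j-1}(s,x_j)$, and $x_j,y_j$ satisfy the condition of Lemma~\ref{lem:dfs} with $U=U_j$ and $d=2\ell$;
\item $\At_\ell(s_i,t_i)$ holds for each displaced robot $R_i$, and $\At_\ell(s,s)$ holds for all $s\in S^{=}$.
\end{enumerate}
This is a tree sentence whose length is bounded by a computable function of $\ell$. If the first $j-1$ moves are legal, then $U_j$ differs from $V\setminus S$ only within $\{x_1,y_1,\dots,x_j,y_j\}$. By Lemma~\ref{lem:dfs} and induction on $j$, the first item therefore says precisely that all moves are legal. The second says that every robot with a destination ends on it. We decide the sentence by Lemma~\ref{lem:tour}.
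\end{proof}

\section{Conclusion}

The tractability of \csmp in the number of robots has an elementary explanation: a small, efficiently computable set of vertices contains all stops of some optimal schedule. The proofs suggest three questions.
\begin{enumerate}
\item Can \csmp be solved in time $2^{\bigoh(k\log k)}\cdot n^{\bigoh(1)}$?
\item Does \csmp have a kernel of size polynomial in $k$?
\item Is there an equally short proof of Theorem~\ref{thm:planar} that avoids logic and gives a modest dependence on $\ell$?
\end{enumerate}

\end{document}
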